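# Weakly interacting versus free fermions: the optimal operator-norm comparison, and kinetic times at infinite temperature

Claude

*Autonomous unpublished manuscript*

**Abstract.** Acuña Flores, Henheik, Lemm and Toniolo showed that, for fermions on $\mathbb Z^D$ with interaction strength $\varepsilon$, the operator-spreading second moment differs from its free value by $O(\varepsilon t^{D+3})$ in operator norm. We prove the bound $O(\varepsilon t^3)$ for $1\le t\le1/\varepsilon$ in every dimension, and show that it is optimal under their hypotheses. At infinite temperature and for $D\ge2$ we go beyond the time $1/\varepsilon$: for the Anderson model with disorder $\gamma\ge0$, the comparison holds while $\varepsilon^2t(1+\gamma^2t)$ is small, up to logarithms. Diffusive operator spreading, previously known for $\varepsilon\lesssim\gamma^{2D+4}$, follows for $\varepsilon\lesssim\gamma^2$ in all states, and for $\varepsilon$ almost as large as $\gamma$ at infinite temperature.

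## 1. Introduction

### 1.1 Setting

Let $\Lambda$ be a finite set with a distinguished point $0$. Let $h$ be a Hermitian matrix on $\Lambda$, and $U$ a real symmetric matrix with zero diagonal. On the fermionic Fock space $\mathcal F$ consider, for $\varepsilon>0$,
$$H=\sum_{x,y}h_{xy}a_x^*a_y+\varepsilon W,\qquad W=\sum_{x,y}U_{xy}n_xn_y,\qquad \nu=\max_x\sum_y|U_{xy}|.$$
Write $\tau_t(A)=e^{itH}Ae^{-itH}$, and let $\alpha_t$ be the same dynamics at $\varepsilon=0$. For $t\ge0$, with $|A|^2=A^*A$, set
$$G_x(t)=\{\tau_t(a_0^*),a_x\},\qquad g_x(t)=\langle\delta_x,e^{ith}\delta_0\rangle,\qquad S(t)=\sum_x|G_x(t)|^2 .$$
Thus $\{\alpha_t(a_0^*),a_x\}=g_x(t)$, where scalars are identified with multiples of the identity.

The hypothesis of [1] is the following, where $|x|$ is the $\ell^1$ norm and $B_R=\{|x|\le R\}$.

**(L)** $\Lambda\subset\mathbb Z^D$ and $\varepsilon\le\varepsilon_0$. The matrices $h,U$ are restrictions of matrices on $\mathbb Z^D$ that vanish for $|x-y|>R_*$ and satisfy $\sum_{y\ne x}(|h_{xy}|+|U_{xy}|)\le Q_*$. The diagonal of $h$ is unrestricted.

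Under (L), let $g_x^\infty(t)$ be the free amplitude on all of $\mathbb Z^D$, and put
$$M_\varepsilon(t)=\sum_{x\in\Lambda}|x|^2|G_x(t)|^2,\qquad \bar M_\varepsilon=S^{-1/2}M_\varepsilon S^{-1/2},\qquad M_{\rm f}(t)=\sum_{x\in\mathbb Z^D}|x|^2|g^\infty_x(t)|^2 .$$

### 1.2 Previous results

The general comparison theorem of Acuña Flores, Henheik, Lemm and Toniolo [1, Theorem 2.3] states that, for $B_R\subset\Lambda$ and $R\ge R_0$,
$$\|M_\varepsilon(t)-M_{\rm f}(t)\|\le C\varepsilon t(1+R)^{D+2}\big[1+\varepsilon t(1+R)^D\big]+C(1+R)^{D+1}(1+t)e^{2vt-R}.\tag{1.1}$$
The same holds for $\bar M_\varepsilon$ when the right side is below $1/2$. One must take $R\gtrsim t$, so the error is small compared with the ballistic scale $t^2$ only for $t\ll\varepsilon^{-1/(D+1)}$.

Zhao, Marvian and Tong [2], improving on Facelli, Fawzi and Fawzi [3], proved volume-uniform convergence of the Dyson series in the normalized Frobenius norm for $\varepsilon t\lesssim1$. Their operator-norm control comes from a stronger coefficient norm. It requires $\varepsilon t^{2D+1}\lesssim1$, unless $h$ is Anderson localized.

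Madsen, Nam, Spohn and Tran [4] determined the equilibrium two-point function at short kinetic times $t\sim\varepsilon^{-2}$, for translation-invariant systems with $D\ge4$. Their theorem does not cover disorder or the out-of-time-ordered quantities $|G_x|^2$.

### 1.3 New results

**Theorem 1 (operator norm).**

(a) For arbitrary $\Lambda,h,U$, put $z=\varepsilon\nu t$ and $d(t)=\big\|\sum_x|G_x(t)-g_x(t)|^2\big\|^{1/2}$. Then, with an absolute constant $C$,
$$\|\tau_t(a_0^*)-\alpha_t(a_0^*)\|\le2z,\qquad d(t)\le Cz\,e^{36z}.$$
For $z<1/4$ one also has $d(t)\le(1-4z)^{-3/2}-1$.

(b) Under (L) there are $c,C,v>0$, depending only on $D,R_*,Q_*,\varepsilon_0$, such that for all $t\ge0$ and $B_R\subset\Lambda$,
$$\|M_\varepsilon(t)-M_{\rm f}(t)\|\le C\varepsilon t(1+t)^2e^{C\varepsilon t}+Ce^{2vt-R}.\tag{1.2}$$
If $\varepsilon t\le c$, then $S(t)$ is invertible and (1.2) also holds for $\bar M_\varepsilon$.

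This removes the factor $t^D$ from (1.1) and extends the comparison to $t\ll1/\varepsilon$. Neither the error nor the time scale can be improved uniformly over the class (L).

**Theorem 2 (optimality).** There are absolute constants $c,t_0>0$ with the following property. For all $D\ge1$, $t\ge t_0$ and $0<\varepsilon\le1/t$, there are $h,U$ satisfying (L) with $R_*=1$ and $Q_*=2$ such that, for every finite $\Lambda\supset B_t$,
$$\|M_\varepsilon(t)-M_{\rm f}(t)\|\ge c\,\varepsilon t^3 .$$

For the model studied in [1], one can go further in the infinite-temperature state, that is, in the normalized trace $\operatorname{tr}$.

**(A)** $D\ge2$ and $h=-\Delta+\gamma V$, where $0\le\gamma\le1$ and the $V(x)$ are independent standard Gaussians. The interaction $U_{xy}=U(x-y)$ has finite range.

**Theorem 3 (infinite temperature).** Under (A) there are $c,C,v_1>0$, depending only on $D$ and $U$, such that for each $T\ge3$ the following holds with probability at least $1-T^{-500}$. If $\Lambda\supset B_{v_1T}$ and
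$$\eta:=\varepsilon^2T(1+\gamma^2T)\log^{17}T\le c,$$
then for all $t\le T$ and $p\in\{0,2\}$,
$$\sum_{x\in\mathbb Z^D}|x|^p\,\Big|\operatorname{tr}|G_x(t)|^2-|g_x^\infty(t)|^2\Big|\le C\eta T^p+Ce^{-T}.$$
Here $G_x=0$ outside $\Lambda$, and $|x|^0=1$.

For $\gamma=0$ the statement is deterministic and reaches the kinetic time $\varepsilon^{-2}$ up to logarithms. The exponent $17$ is not optimized.

Black, Drogin and Hernández [5, Theorem 1.1] proved the following for an explicit $\kappa_D>0$, with $\kappa_3=2/9$. Let $0<\delta<\kappa_D$, let $\gamma>0$ be small, and let $\gamma^{-2}\le T\le\gamma^{-2-\kappa_D+\delta}$. Then, with probability at least $1-C_\delta\gamma^{1000}$,
$$\frac1T\int_0^TM_{\rm f}\,dt\ge c_\delta\gamma^{-2}T,\qquad \frac1T\int_0^T\sum_{|x|\ge C_\delta\gamma^{-1}\sqrt T}|g_x^\infty|^2\,dt\le\delta.\tag{1.3}$$

**Corollary 4 (diffusive spreading).** Assume (A), and fix $\delta$ as above and $\vartheta\in(0,1)$. There is $c>0$ such that the following holds for small $\gamma$. Let $T$ be in the above range, let $\Theta=\gamma^2T$, and let $\Lambda\supset B_{v_1T}$. With probability at least $1-(C_\delta+1)\gamma^{1000}$, the inequalities
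$$\frac1T\int_0^TM_\varepsilon\,dt\ge(1-\vartheta)c_\delta\gamma^{-2}T,\qquad \frac1T\int_0^T\sum_{|x|\ge C_\delta\gamma^{-1}\sqrt T}|G_x|^2\,dt\le2\delta$$
hold

(a) as operator inequalities, if $\varepsilon\le c\,\gamma^2\Theta^{-3/2}$;

(b) after applying $\operatorname{tr}$, if $\varepsilon\le\gamma\,\Theta^{-3/2}|\log\gamma|^{-9}$.

The condition in [1, Corollary 2.5] is $\varepsilon\lesssim\gamma^{2D+4}\Theta^{-D-2}$. For $D=3$, at the upper end of the time range, it is essentially $\varepsilon\lesssim\gamma^{100/9}$. Ours are essentially $\varepsilon\lesssim\gamma^{7/3}$ and $\varepsilon\lesssim\gamma^{4/3}$. We do not address the separate low-density Hubbard theorem of [1].

### 1.4 Locality input

We use the following Lieb–Robinson estimates; see [1, Lemma 2.6 and Steps (I), (III) of the proof of Theorem 2.3]. Under (L) there are $C,v$, independent of the diagonal of $h$, such that for $B_R\subset\Lambda$,
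$$\|G_x(t)\|+|g_x(t)|+|g_x^\infty(t)|\le Ce^{vt-2|x|},\tag{1.4}$$
$$\|\tau_t(a_0^*)-\tau_t^{B_R}(a_0^*)\|+\|g(t)-g^\infty(t)\|_{\ell^2}\le Ce^{vt-2R}.\tag{1.5}$$
Here $\tau^{B_R}$ is the dynamics restricted to $B_R$.

The proof of (1.5) is Duhamel's formula and involves only terms of $H$ that meet $B_R$. It therefore also applies when $\Lambda$ is replaced by a periodic box containing $B_{R+R_*}$. Using (1.5) inside $B_R$ and (1.4) outside gives
$$\Big|\sum_{x\in X}|x|^2|g_x(t)|^2-M_{\rm f}(t)\Big|\le Ce^{2vt-R}\qquad(B_R\subset X\subset\Lambda).\tag{1.6}$$

## 2. Proof of Theorem 1

Let $\mathcal P_k$ be the space of polynomials of degree at most $k$ in the $a_x,a_x^*$. The free dynamics preserves $\mathcal P_k$ and the operator norm. We estimate the remaining operations by degree rather than by support.

The tool is Bernstein's inequality: if $F(\theta)=\sum_\lambda e^{i\lambda\theta}F_\lambda$ is a finite sum with real frequencies $|\lambda|\le\sigma$, then
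$$\|F'(0)\|\le\sigma\sup_{\theta\in\mathbb R}\|F(\theta)\|.$$
The operator-valued case follows from the scalar case by taking matrix elements.

Lemma 5, Remark 8 and the time-stepping argument below adapt ideas that Kuwahara [6] developed for spin systems. Counting degrees in the interaction picture is as in [2].

**Lemma 5.** If $A\in\mathcal P_k$, then $[W,A]\in\mathcal P_{k+2}$ and $\|[W,A]\|\le2\nu k\|A\|$.

*Proof.* The first claim follows from the Leibniz rule, since $[W,a_x]$ and $[W,a_x^*]$ are cubic.

The operator $W$ is diagonal in the occupation basis, and changing one occupation number changes its value by at most $2\nu$. The operator $A$ only connects configurations that differ at no more than $k$ sites. Hence $e^{i\theta W}Ae^{-i\theta W}$ has frequencies of modulus at most $2\nu k$. Its norm is $\|A\|$ for every $\theta$, so Bernstein's inequality applies. ∎

For odd $A$, let $\nabla A:\mathcal F\to\ell^2(\Lambda)\otimes\mathcal F$ be the column operator with entries $\{A,a_x\}$. Then $\|\nabla A\|^2=\|\sum_x|\{A,a_x\}|^2\|$.

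**Lemma 6.** If $A\in\mathcal P_k$ is odd, then $\|\nabla A\|\le k\|A\|$.

*Proof.* Adjoin a second family of fermions $b_x$, $x\in\Lambda$, anticommuting with the first. Put $Q=\sum_x(b_x^*a_x+a_x^*b_x)$. Then
$$e^{i\theta Q}a_xe^{-i\theta Q}=a_x\cos\theta-ib_x\sin\theta .$$
So $e^{i\theta Q}Ae^{-i\theta Q}$ is a trigonometric polynomial of degree at most $k$, and $\|[Q,A]\|\le k\|A\|$.

Since $A$ anticommutes with $b_x$ and $b_x^*$,
$$[Q,A]=\sum_x\big(b_x^*\{a_x,A\}-\{a_x^*,A\}b_x\big).$$
Identify $\mathcal F$ with the subspace annihilated by all $b_x$. For $\psi\in\mathcal F$, the vectors $b_x^*\{a_x,A\}\psi$ are orthogonal. Therefore $\|[Q,A]\psi\|^2=\sum_x\|\{a_x,A\}\psi\|^2$. ∎

**Proposition 7.** Let $A\in\mathcal P_k$ and $z=\varepsilon\nu t$. Then $\tau_t(A)=\sum_{n\ge0}A^{(n)}(t)$, where $A^{(0)}(t)=\alpha_t(A)$, $A^{(n)}(t)\in\mathcal P_{k+2n}$, and
$$\|A^{(n)}(t)\|\le\frac{(2z)^n}{n!}\,k(k+2)\cdots(k+2n-2)\,\|A\|.\tag{2.1}$$
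In particular, $\sum_ny^n\|A^{(n)}(t)\|\le(1-4zy)^{-k/2}\|A\|$ for $y\ge0$ with $4zy<1$.

*Proof.* Iterate
$$\tau_t(A)=\alpha_t(A)+i\varepsilon\int_0^t\alpha_{t-s}\big([W,\tau_s(A)]\big)\,ds.\tag{2.2}$$
The resulting series converges because $\Lambda$ is finite. Its terms satisfy
$$A^{(n+1)}(t)=i\varepsilon\int_0^t\alpha_{t-s}\big([W,A^{(n)}(s)]\big)\,ds.$$
Lemma 5 gives (2.1) by induction. The last claim is the binomial series. ∎

**Proof of Theorem 1(a).** Duhamel's formula and Lemma 5 give
$$\|\tau_t(a_0^*)-\alpha_t(a_0^*)\|\le\varepsilon\int_0^t\|[W,\alpha_s(a_0^*)]\|\,ds\le2z.$$
Next, $d(t)=\|\nabla(\tau_t(a_0^*)-\alpha_t(a_0^*))\|$, and all Dyson terms of $a_0^*$ are odd. For $z<1/4$, Lemma 6 and (2.1) give
$$d(t)\le\sum_{n\ge1}\frac{(2n+1)!!}{n!}(2z)^n=(1-4z)^{-3/2}-1.$$
In particular $d(t)\le Cz$ for $z\le1/8$.

For larger $z$ we use short time steps. Let $P\in\mathcal P_k$ and $\varepsilon\nu s\le1/32$. Proposition 7 with $y=4$ gives
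$$\operatorname{dist}(\tau_s(P),\mathcal P_{3k})\le\sum_{n>k}\|P^{(n)}(s)\|\le4^{-k-1}2^{k/2}\|P\|\le2^{-k-2}\|P\|.$$
Let $E_k(t)=\operatorname{dist}(\tau_t(a_0^*),\mathcal P_k)$. A best approximant has norm at most $2$, and $\tau_s$ is isometric. Hence
$$E_{3k}(t+s)\le E_k(t)+2^{-k-1}.$$
Since $E_k(0)=0$ for $k\ge1$, taking $m=\lceil32z\rceil$ steps gives
$$E_{3^mk}(t)\le\sum_{j\ge0}2^{-3^jk-1}\le2^{-k}.$$

Choose $P_k\in\mathcal P_{3^mk}$ within $2^{-k}$ of $\tau_t(a_0^*)$. We may take $P_k$ odd, because taking the odd part is a contraction. Apply Lemma 6 to each term of $P_1+\sum_{k\ge1}(P_{k+1}-P_k)$:
$$\|\nabla\tau_t(a_0^*)\|\le3^m\Big(\tfrac32+\tfrac32\sum_{k\ge1}(k+1)2^{-k}\Big)=6\cdot3^m\le18e^{36z}.$$
Thus $d(t)\le19e^{36z}$, which is at most $Cze^{36z}$ for $z\ge1/8$. ∎

**Proof of Theorem 1(b).** The column $(g_x)$ has norm $1$ and differs from the column $(G_x)$ by $d=d(t)$ in norm. Hence, for any function $w$ on $\Lambda$,
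$$\Big\|\sum_xw(x)\big(|G_x|^2-|g_x|^2\big)\Big\|\le\|w\|_\infty\,d(2+d).\tag{2.3}$$
We use this with $w(x)=|x|^2\mathbf 1_{|x|\le vt}$. For $|x|>vt$, (1.4) gives
$$\big\||G_x|^2-|g_x|^2\big\|\le d\,(\|G_x\|+|g_x|)\le Cd\,e^{-|x|}.$$
With $M_0=\sum_{x\in\Lambda}|x|^2|g_x|^2$, we obtain
$$\|M_\varepsilon-M_0\|\le C(1+t)^2d(2+d).$$
Part (a) and (1.6) now give (1.2).

If $\varepsilon t\le c$, then (2.3) gives $\|S-1\|\le C\varepsilon t\le1/2$. Also $M_0\le C(1+t)^2$ by (1.4). Therefore
$$\|\bar M_\varepsilon-M_0\|=\|S^{-1/2}(M_\varepsilon-M_0S)S^{-1/2}\|\le C\varepsilon t(1+t)^2,$$
and (1.6) finishes the proof. ∎

**Remark 8 (general quartic interactions).** Define Majorana operators by $a_x=\frac12(\omega_{x,1}+i\omega_{x,2})$, and let $\omega_Z$ be the ordered product over an index set $Z$. Suppose that $W=\sum_{|Z|=4}w_Z\omega_Z$, with real coefficients satisfying $\sum_{Z\ni i}|w_Z|\le\nu$ for each $i$. Then Proposition 7 and Theorem 1(a) hold with $16\nu$ in place of $\nu$.

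To see this, select each $Z$ independently with probability $|w_Z|/(8\nu)$, and keep it if it meets no other selected set. It is kept with probability $\pi_Z\ge|w_Z|/(16\nu)$, and
$$W=\mathbb E\sum_{Z\text{ kept}}(w_Z/\pi_Z)\,\omega_Z .$$
The kept $\omega_Z$ are commuting involutions. A Majorana monomial of length at most $k$ anticommutes with at most $k$ of them and commutes with the rest. The proof of Lemma 5 then gives $\|[W,A]\|\le32\nu k\|A\|$.

So the Frobenius convergence of [2] for $\varepsilon t\lesssim1$ also holds in operator norm.

## 3. Proof of Theorem 2

We build a one-body system whose transport is switched off by a detuning of order $1/t$ at the origin. A frozen neighbouring particle then supplies a detuning $\varepsilon$.

All sites lie on the first coordinate axis and are labelled by integers. Constants $C$ are absolute. Fix a small absolute $\kappa>0$. For large $t$ choose an even $N\ge4$ with $\kappa t\le N\le2\kappa t$, and put
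$$\mu=\frac{\pi}{2t},\qquad b=\mu\sqrt{N/2}.$$
Then $b\sqrt N\le3\kappa$ and $b^2t\le3\kappa$.

Let $h_{\rm c}$ be the adjacency matrix of the path $\{1,\dots,N-1\}$. Define
$$h_\lambda=h_{\rm c}+b\big(|\delta_0\rangle\langle\delta_1|+|\delta_1\rangle\langle\delta_0|\big)+\lambda|\delta_0\rangle\langle\delta_0|,\qquad m(\lambda)=\sum_xx^2|\langle\delta_x,e^{ith_\lambda}\delta_0\rangle|^2 .$$

The eigenvalues of $h_{\rm c}$ are $E_j=2\sin(\pi j/N)$ for $|j|<N/2$, so $|E_j|\ge4|j|/N$. The spectral weights of $\delta_1$ are $p_j=p_{-j}=\frac2N\cos^2(\pi j/N)$. The zero mode $\varphi(x)=\sqrt{2/N}\sin(\pi x/2)$ satisfies
$$\sum_xx^2\varphi(x)^2=(N^2-1)/3\ge N^2/4 .$$

*Transport at $\lambda=0$.* Let $\xi\perp\varphi$ solve $h_{\rm c}\xi=\delta_1-\varphi(1)\varphi$ on the path. Then
$$\|\xi\|^2=\sum_{j\ne0}p_jE_j^{-2}\le CN,\qquad \xi(1)=\sum_{j\ne0}p_j/E_j=0 .$$
For $\psi=\delta_0-b\xi$ we have $h_0\psi=\mu\varphi$ and $h_0\varphi=\mu\psi+\mu b\xi$. So $y(s)=\cos(\mu s)\psi+i\sin(\mu s)\varphi$ satisfies
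$$y'-ih_0y=\mu b\sin(\mu s)\,\xi .$$
Duhamel's formula gives $\|e^{ith_0}\delta_0-i\varphi\|\le2b\|\xi\|\le C\kappa$. Hence $m(0)\ge N^2/5$ for small $\kappa$.

*Trapping for $1/N\le\lambda\le2/N$.* Here $|E_j\pm\lambda|\ge\max(1,2|j|)/N$. For $\xi=(h_{\rm c}-\lambda)^{-1}\delta_1$ this gives
$$\|\xi\|^2\le CN,\qquad |\xi(1)|=\Big|\sum_j\frac{p_j\lambda}{E_j^2-\lambda^2}\Big|\le C .$$
With $\psi=\delta_0-b\xi$ and the real number $E=\lambda-b^2\xi(1)$, we have $(h_\lambda-E)\psi=-b^3\xi(1)\xi$. Hence
$$\|e^{ith_\lambda}\delta_0-e^{itE}\delta_0\|\le2b\|\xi\|+Ctb^3\|\xi\|\le C\kappa .$$
So $m(\lambda)\le N^2/10$ for small $\kappa$.

*Conclusion.* Let $J=\lceil1/(\varepsilon N)\rceil$. Since $\varepsilon N\le1$, we have $J\varepsilon\in[1/N,2/N]$, and therefore $m(0)-m(J\varepsilon)\ge N^2/10$. It follows that some $\lambda\in\{0,\varepsilon,\dots,(J-1)\varepsilon\}$ satisfies
$$m(\lambda)-m(\lambda+\varepsilon)\ge\varepsilon N^3/20 .$$

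Take $h=h_\lambda$, extended by zero, and $W=n_0n_{-1}$. Then (L) holds with $R_*=1$ and $Q_*=2$, and $M_{\rm f}(t)=m(\lambda)$. Moreover
$$\tau_t(a_0^*)=(1-n_{-1})\,a^*(e^{ith_\lambda}\delta_0)+n_{-1}\,a^*(e^{ith_{\lambda+\varepsilon}}\delta_0),$$
where $a^*(f)=\sum_xf(x)a_x^*$. Since $\nu=1/2$ and $g_{-1}=0$, Theorem 1(a) gives $\|G_{-1}\|\le2\varepsilon t$.

In any state with $n_{-1}=1$, the expectation of $M_\varepsilon(t)$ is therefore at most $m(\lambda+\varepsilon)+4\varepsilon^2t^2$. Consequently, for $t\ge t_0$,
$$\|M_\varepsilon(t)-M_{\rm f}(t)\|\ge\varepsilon\kappa^3t^3/20-4\varepsilon t\ge c\,\varepsilon t^3 .\qquad∎$$

## 4. Proof of Theorem 3

After a shift of the chemical potential, the interaction acts on Majorana monomials only by creating or removing three nearby factors. Three freely moving particles spend little time close together. We turn this into a closed system of inequalities for the components of $\tau_t(a_0^*)$ of each degree.

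The decomposition by degree is the operator-size picture, used for rigorous bounds by Lucas [7]. The space-time estimates follow Kato's smooth perturbation method [8]. The use of $\ell^3$ dispersion is familiar from [4, 9].

Put $\ell=\log T>1$. We take $c\le1$, so $\varepsilon\le1$ and (L) holds with $\varepsilon_0=1$.

### 4.1 Reduction to a torus

Let $v_1=\max(2v+1,R_*)$, $R=v_1T$ and $L=\lceil R+R_*\rceil$. Let $\mathbb T=\{-L,\dots,L\}^D$ with periodic boundary conditions and the same potential $V$. Note that $|\mathbb T|\le CT^D$.

By (1.4), the sites $|x|>R$ contribute at most $Ce^{-T}$ to the sum in Theorem 3. The normalized trace of an operator supported in $B_R$ does not depend on the ambient system. So by (1.5), replacing $G_x$ and $g_x^\infty$ by their torus versions for $x\in B_R$ costs at most $CR^{D+2}e^{vT-2R}\le Ce^{-T}$.

It therefore suffices to prove, on the torus,
$$\sum_{x\in\mathbb T}\Big|\operatorname{tr}|G_x(t)|^2-|g_x(t)|^2\Big|\le C\eta\qquad(t\le T).\tag{4.1}$$
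We work on $\mathbb T$ for the rest of this section.

By translation invariance of $U$, the operator $W$ differs from
$$W'=\sum_{x,y}U_{xy}(n_x-\tfrac12)(n_y-\tfrac12)=-\tfrac12\sum_{\{x,y\}}U_{xy}\,\omega_{x,1}\omega_{x,2}\omega_{y,1}\omega_{y,2}$$
by a constant and a multiple of the particle number. Replacing $W$ by $W'$ multiplies $\tau_t(a_0^*)$ by a phase and leaves $|G_x|^2$ unchanged. We make this replacement.

### 4.2 Decomposition by degree

Give the operator algebra the inner product $\operatorname{tr}(A^*B)$, with norm $\|\cdot\|_2$. The monomials $\omega_Y$ form an orthonormal basis. Let $\mathcal A_k$ be the span of those with $|Y|=k$.

Call three indices *close* if their sites are pairwise within distance $R_*$ on the torus. Let $\Pi$ be the orthogonal projection onto the span of the $\omega_Y$ for which $Y$ contains three close indices.

Let $|Z|=4$. The commutator $[\omega_Z,\omega_Y]$ equals $\pm2\omega_{Y\triangle Z}$ if $|Y\cap Z|\in\{1,3\}$, and vanishes otherwise. Hence the self-adjoint map $[W',\cdot]$ equals $L_++L_-$, where $L_\pm:\mathcal A_k\to\mathcal A_{k\pm2}$ and $L_-=L_+^*$.

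If $|Y\cap Z|=1$, then $Y\triangle Z$ contains three elements of $Z$, and these are close. The column of $[W',\cdot]$ indexed by $Y$ has absolute sum at most $\nu|Y|$. By the Schur test,
$$L_+=\Pi L_+,\qquad L_-=L_-\Pi,\qquad \|L_+|_{\mathcal A_k}\|=\|L_-|_{\mathcal A_{k+2}}\|\le\nu(k+1).\tag{4.2}$$

Put $u_s=e^{ish}$. In the orthonormal basis $\sqrt2a_x^*,\sqrt2a_x$ of $\mathcal A_1$, the map $\alpha_s$ acts as $O_s=u_s\oplus\bar u_s$, where the bar is entrywise conjugation.

Multiplication, divided by $\sqrt{k!}$, is a unitary map from the antisymmetric tensors in $\mathcal A_1^{\otimes k}$ onto $\mathcal A_k$. It intertwines $O_s^{\otimes k}$ with $\alpha_s$. In particular $\alpha_s$ preserves $\mathcal A_k$.

Let $\chi$ be the projection in $\mathcal A_1^{\otimes3}$ onto close triples. It depends only on the three site labels.

### 4.3 Three particles are rarely close

**Lemma 9.** With probability at least $1-T^{-500}$, every $\Psi\in\mathcal A_1^{\otimes3}$ satisfies
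$$\int_0^T\|\chi O_s^{\otimes3}\Psi\|^2ds\le K\|\Psi\|^2,\qquad K:=C(1+\gamma^2T)\ell^8\ge1 .$$

*Proof.* A superscript $0$ refers to $\gamma=0$.

*Step 1: no disorder.* On $\mathbb Z^D$ the free propagator has modulus $\prod_i|J_{x_i}(2s)|$, where $J_n$ is the Bessel function. We use $|J_0(r)|\le C(1+|r|)^{-1/2}$ and Neumann's formula
$$\sum_nJ_n(r)^2e^{in\theta}=J_0\big(2r\sin(\theta/2)\big).$$
Cauchy–Schwarz, $\sum_nJ_n^2=1$ and Parseval's identity give
$$\Big(\sum_n|J_n(r)|^3\Big)^2\le\sum_nJ_n(r)^4\le C\int_0^\pi\frac{d\theta}{1+|r|\theta}\le C\,\frac{\log(2+|r|)}{1+|r|}.$$
Also $\sum_n|J_n|^3\le1$. For $|s|\le T$, periodization changes the kernel by at most $Ce^{-T}$ in $\ell^1$, by (1.4). Since $D\ge2$, we get
$$\|u_s^0\delta_0\|_{\ell^3}^3\le\frac{C\ell}{1+|s|},\qquad |\langle\delta_0,u_s^0\delta_0\rangle|\le\frac{C}{1+|s|}\qquad(|s|\le T).\tag{4.3}$$

A close triple of sites is determined by one site and two bounded displacements. So Hölder's inequality and the Schur test give
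$$\|\chi(O_s^0)^{\otimes3}\chi\|\le C\|u_s^0\delta_0\|_{\ell^3}^3 .$$
Let $B\Psi=(\chi(O_s^0)^{\otimes3}\Psi)_{s\in[0,T]}$, viewed as an element of $L^2$ in time. The operator $BB^*$ has kernel $\chi(O^0_{s-r})^{\otimes3}\chi$. Young's inequality and (4.3) give
$$\int_0^T\|\chi(O_s^0)^{\otimes3}\Psi\|^2ds\le C\ell^2\|\Psi\|^2.\tag{4.4}$$

*Step 2: square-root cancellation.* This step follows the idea of Black, Drogin and Hernández [10]; we include a proof of the form we need. Put
$$I_s=\int_0^su^0_{-r}Vu^0_r\,dr=\sum_xV(x)X_x,\qquad X_x=\int_0^s|u^0_{-r}\delta_x\rangle\langle u^0_{-r}\delta_x|\,dr\ge0 .$$
We have $\sum_xX_x=s$. The norm of $X_x$ equals that of the operator on $L^2(0,s)$ with kernel $\langle\delta_x,u^0_{r-r'}\delta_x\rangle$. For $s\le T$ this is at most $C\ell$, by (4.3). So $\|\sum_xX_x^2\|\le C\ell s$.

The matrix Gaussian series inequality [11] states that
$$\mathbb P(\|I_s\|\ge y)\le2|\mathbb T|\exp\Big(-\frac{y^2}{2\|\sum_xX_x^2\|}\Big).$$
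Combine it with the scalar Gaussian tail bound and a union bound. With probability at least $1-T^{-500}$ and $\beta=C\gamma\ell$,
$$\gamma\|V\|_\infty\le\beta,\qquad \gamma\|I_{2^j}\|\le\beta2^{j/2}\quad\text{whenever }1\le2^j\le T .$$
We work on this event.

Let $\Omega_s=u^0_{-s}u_s$, and put
$$e_j=\|\Omega_{2^j}-1\|,\qquad r_j=\|\Omega_{2^j}-1-i\gamma I_{2^j}\|.$$
Duhamel's formula gives $r_0\le\beta^2/2$. The identities $\Omega_{2s}=(u^0_{-s}\Omega_su^0_s)\Omega_s$ and $I_{2s}=I_s+u^0_{-s}I_su^0_s$ give
$$r_{j+1}\le2r_j+e_j^2,\qquad e_j\le\beta2^{j/2}+r_j .$$
By induction, as long as $2(j+1)\beta2^{j/2}\le1$, we have $r_j\le2(j+1)\beta^22^j$ and $e_j\le2\beta2^{j/2}$. Once this condition fails, we use $e_j\le2$. In both cases
$$e_j\le4(j+1)\beta2^{j/2}\le C\gamma\ell^22^{j/2}\qquad(1\le2^j\le T).\tag{4.5}$$

*Step 3: transfer to the disordered dynamics.* Let $\|\Psi\|=1$. Write $O_s^{\otimes3}\Psi=(O_s^0)^{\otimes3}\Psi(s)$, where $\Psi(s)=(\Omega_s\oplus\bar\Omega_s)^{\otimes3}\Psi$. Then
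$$\|\Psi(s)-\Psi(r)\|\le3\|\Omega_s-\Omega_r\|=3\|\Omega_{s-r}-1\| .$$
With $s_j=2^j\lfloor s/2^j\rfloor$, we have for $s\in[0,T]$
$$\Psi(s)=\Psi+\big(\Psi(s)-\Psi(s_0)\big)+\sum_{1\le2^j\le T}\big(\Psi(s_j)-\Psi(s_{j+1})\big).$$
The second term has norm at most $3\beta$. The $j$-th summand has norm at most $3e_j$ and is constant on each of at most $2T2^{-j}$ intervals.

Apply (4.4) to $\Psi$, and separately to the value of each summand on each interval. With (4.5) this gives
$$\Big(\int_0^T\|\chi O_s^{\otimes3}\Psi\|^2ds\Big)^{1/2}\le C\ell+3\beta\sqrt T+C\ell\sum_{1\le2^j\le T}(T2^{-j})^{1/2}e_j\le C\ell+C\gamma\sqrt T\,\ell^4 .\qquad∎$$

From now on we work on the event of Lemma 9. Regard $A\in\mathcal A_k$, $k\ge3$, as an antisymmetric tensor. A union bound over triples of tensor factors gives $\|\Pi A\|_2^2\le\binom k3\|(\chi\otimes1)A\|^2$. Therefore
$$\int_0^T\|\Pi\alpha_s(A)\|_2^2\,ds\le K_k\|A\|_2^2,\qquad K_k:=k^3K.\tag{4.6}$$

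**Lemma 10.** For $F\in L^2([0,T];\mathcal A_k)$, let $(\mathcal RF)(s)=\int_0^s\alpha_{s-r}F(r)\,dr$. Then
$$\|\mathcal RF\|_{L^\infty}\le\sqrt T\,\|F\|_{L^2},\qquad \|\mathcal R\Pi F\|_{L^\infty}\le\sqrt{K_k}\,\|F\|_{L^2},$$
$$\|\Pi\mathcal RF\|_{L^2}\le\sqrt{K_kT}\,\|F\|_{L^2},\qquad \|\Pi\mathcal R\Pi F\|_{L^2}\le C\ell K_k\|F\|_{L^2}.$$

*Proof.* The first bound is Cauchy–Schwarz. The dual of (4.6) says that
$$\Big\|\int_I\alpha_{-r}\Pi F(r)\,dr\Big\|_2\le\sqrt{K_k}\,\|F\|_{L^2(I)}$$
for every interval $I\subset[0,T]$, which gives the second. The third follows from Minkowski's inequality in $r$, (4.6) and Cauchy–Schwarz.

For the fourth we use the standard Rademacher–Menshov bisection. Bisect $[0,T]$ repeatedly, for $\lceil\log_2T\rceil$ generations. An interval with left half $I_-$ and right half $I_+$ contributes the square $\{r\in I_-,\,s\in I_+\}$ to the triangle $\{r<s\}$.

The operator belonging to one square has norm at most $K_k$, by (4.6) and its dual. Squares of the same generation have disjoint sides, so each generation also has norm at most $K_k$. What remains is a union of diagonal triangles of side at most $1$, and it has norm at most $1$. ∎

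### 4.4 The hierarchy

Let $A_k(s)$ be the component of $\tau_s(a_0^*)$ in $\mathcal A_k$. Only odd $k$ occur. Put
$$p_k=\|A_k\|_{L^\infty},\qquad q_k=\|\Pi A_k\|_{L^2},\qquad m_k=p_k+\frac{q_k}{\sqrt{K\ell}},\qquad \sigma=\varepsilon\sqrt{TK\ell}.$$
Unitarity gives $m_k\le2\sqrt T$ for all $k$. Also $m_1\le1$, because $q_1=0$.

For $k\ge3$, (2.2) and (4.2) give
$$A_k=i\varepsilon\,\mathcal R\big(\Pi L_+A_{k-2}+L_-\Pi A_{k+2}\big).$$
By Lemma 10 and (4.2),
$$p_k\le C\varepsilon k\sqrt T\big(\sqrt{K_k}\,p_{k-2}+q_{k+2}\big),\qquad q_k\le C\varepsilon k\sqrt T\big(\ell K_k\,p_{k-2}+\sqrt{K_k}\,q_{k+2}\big).$$
Hence, for some $C_1\ge1$,
$$m_k\le C_1\sigma k^4\,(m_{k-2}+m_{k+2}).\tag{4.7}$$

Let $n$ be the least integer with $4^n\ge T^{D+2}$, and put $\rho=C_1\sigma(6n+1)^4$. Since $n\le C\ell$,
$$\rho^2\le C\varepsilon^2TK\ell^9\le C\eta .$$
Choose $c$ in Theorem 3 so small that $\rho\le1/8$.

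*Low degrees.* By (4.7), the numbers $\mu_j=m_{2j+1}$ satisfy $\mu_j\le\rho(\mu_{j-1}+\mu_{j+1})$ for $0<j<3n$. The sequence
$$y_j=(2\rho)^j+2\sqrt T\,(2\rho)^{3n-j}$$
satisfies the reverse inequality, and it dominates $\mu_j$ at $j=0$ and $j=3n$.

A positive maximum of $\mu_j-y_j$ would be at most $2\rho$ times itself, which is impossible. So $\mu_j\le y_j$. Since $2\sqrt T\,4^{-n}\le1$, this yields
$$m_{2j+1}\le2(2\rho)^j\qquad(0\le j\le n).\tag{4.8}$$

*High degrees.* Let $P_>$ be the projection onto degrees greater than $2n+1$, and let $A_>(s)=P_>\tau_s(a_0^*)$. Then $A_>(0)=0$ and
$$A_>'=iP_>[H,A_>]+i\varepsilon L_+A_{2n+1}.$$
The map $P_>[H,\cdot]$ is self-adjoint on the range of $P_>$. By (4.2) and (4.8),
$$\|A_>(t)\|_2\le C\varepsilon Tn(2\rho)^n\le CTn4^{-n}\rho .$$
Every degree is at most $2|\mathbb T|\le CT^D$, and $T^{D+2}n^216^{-n}\le1$. Together with (4.8), this gives
$$\sum_{k\ge3}k\,\|A_k(t)\|_2^2\le C\rho^2\qquad(t\le T).\tag{4.9}$$

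*Degree one.* By (2.2) and (4.2), $A_1(t)-\alpha_t(a_0^*)=i\varepsilon(\mathcal RL_-\Pi A_3)(t)$. Therefore
$$\|A_1(t)-\alpha_t(a_0^*)\|_2\le C\varepsilon\sqrt T\,q_3\le C\sigma m_3\le C\rho^2.\tag{4.10}$$

### 4.5 Conclusion

For odd $|Y|$, the anticommutator $\{\omega_Y,\omega_i\}$ equals $\pm2\omega_{Y\setminus\{i\}}$ if $i\in Y$, and vanishes otherwise. So for odd $k$, the map $\{\cdot,a_x\}$ sends $\mathcal A_k$ to $\mathcal A_{k-1}$, and
$$\sum_x\|\{A,a_x\}\|_2^2\le2k\|A\|_2^2\qquad(A\in\mathcal A_k).$$

Let $f_x=\{A_1(t),a_x\}$, which is a scalar. Different degrees are orthogonal, so
$$\operatorname{tr}|G_x(t)|^2=|f_x|^2+\sum_{k\ge3}\|\{A_k(t),a_x\}\|_2^2 .$$
By (4.9), the last term summed over $x$ is at most $C\rho^2$. By (4.10), $\|f-g(t)\|_{\ell^2}\le C\rho^2$, and hence $\sum_x\big||f_x|^2-|g_x|^2\big|\le C\rho^2$.

Since $\rho^2\le C\eta$, this proves (4.1) and Theorem 3. ∎

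## 5. Proof of Corollary 4

Work on the intersection of the event (1.3) with the event of Theorem 3, and note that $T^{-500}\le\gamma^{1000}$. Put $R=v_1T$, so that the errors in (1.5) and (1.6) are at most $Ce^{-T}$ for $t\le T$.

(a) The hypothesis says that $\varepsilon T\le c\,\Theta^{-1/2}\le c$. By Theorem 1(a), $d(t)\le Cc\,\Theta^{-1/2}$ for $t\le T$. The second inequality follows from (2.3), (1.5) and (1.3), once $c$ and $\gamma$ are small.

For the first inequality, let $\psi$ be a unit vector. Discard the sites outside $B_R$, and use the triangle inequality in $L^2(dt/T;\ell^2(B_R)\otimes\mathcal F)$. By (1.6) and (1.3),
$$\Big(\frac1T\int_0^T\langle\psi,M_\varepsilon\psi\rangle\,dt\Big)^{1/2}\ge\big(c_\delta\gamma^{-2}T-Ce^{-T}\big)^{1/2}-R\sup_{t\le T}d(t).$$
The last term is at most $Cc\,T\Theta^{-1/2}=Cc\,(\gamma^{-2}T)^{1/2}$. Taking $c$ and $\gamma$ small proves the claim.

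(b) In the given range, $\log T\le C|\log\gamma|$ and $\Theta\ge1$. Hence
$$\eta\le2\varepsilon^2\gamma^{-2}\Theta^2\log^{17}T\le\frac{C}{\Theta|\log\gamma|},\qquad \eta T^2\le\frac{C\gamma^{-2}T}{|\log\gamma|}.$$
For small $\gamma$, both inequalities follow from (1.3) and Theorem 3, with $p=2$ and $p=0$ respectively. ∎
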